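\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{them}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\gm}{\Gamma}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Integrating Poisson Quasi-Nijenhuis Manifolds\\ with the Poincar\'e Lemma}
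\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the correspondence, due to Sti\'enon and Xu, between
integrable Poisson (quasi-)Nijenhuis manifolds and symplectic
(quasi-)Nijenhuis groupoids with connected and simply connected fibres. The
$(1,1)$-tensor is lifted directly to the symplectic groupoid, by the Poincar\'e
lemma and continuation along the source fibres. No integration theorem for
multiplicative forms, multivector fields or tensors is used. We also show that
the closedness of $i_N\phi$, which is part of one version of the definition,
need not pass from the groupoid to its base.
\end{abstract}

\tableofcontents

\section{Introduction}

Poisson Nijenhuis manifolds go back to the work of Magri and Morosi on
bi-Hamiltonian systems \cite{MM,KSM}. Such a manifold carries a Poisson bivector
field $\pi$ and a compatible $(1,1)$-tensor $N$ whose torsion
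\[ \Tor_N(X,Y)=[NX,NY]-N\big([NX,Y]+[X,NY]-N[X,Y]\big) \]
is zero. Sti\'enon and Xu \cite{SX} relaxed the last condition to
\begin{equation}\label{eq:qN}
\Tor_N(X,Y)=\pi^\sharp(i_{X\wedge Y}\phi),\qquad\forall X,Y\in\mathfrak X(M),
\end{equation}
for a closed $3$-form $\phi$, and called $(M,\pi,N,\phi)$ a Poisson
quasi-Nijenhuis manifold. Generalized complex manifolds are examples
\cite{Cr,SX}.

The main results of \cite{SX}, Theorems B and C there, describe the structures
that these data induce on a symplectic groupoid of $(M,\pi)$. The purpose of
this paper is to prove them by elementary means.

\begin{thmA}
A symplectic Nijenhuis groupoid induces a Poisson Nijenhuis structure on its
base. This gives a bijection between isomorphism classes of $t$-connected,
$t$-simply connected symplectic Nijenhuis groupoids and of integrable Poisson
Nijenhuis manifolds.
\end{thmA}

\begin{thmB}
A symplectic quasi-Nijenhuis groupoid $(\gm\toto M,\omega,K,t^*\phi-s^*\phi)$
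induces a Poisson quasi-Nijenhuis structure $(\pi,N,\phi)$ on its base. This
gives a bijection between isomorphism classes of $t$-connected, $t$-simply
connected symplectic quasi-Nijenhuis groupoids and of integrable Poisson
quasi-Nijenhuis manifolds.
\end{thmB}

The original proof passes through quasi-Lie bialgebroids and the universal
lifting theorem \cite{ILX}. Bursztyn and Drummond \cite{BD} derived the result
from their Lie theory of multiplicative tensors, and it was extended to Dirac
structures in \cite{BDN}. The shortest route we know of, and the closest to
ours, is the one Crainic \cite{Cr} took for generalized complex structures. He
replaces $K$ by the $2$-form $\omega(K\cdot,\cdot)$ and obtains that form from
the integration theorem for infinitesimally multiplicative $2$-forms. Most of
the work then lies in that theorem. It has been proved by reduction of an
infinite-dimensional path space \cite{BCWZ}, by integrating Lie algebroid
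morphisms defined on tangent Lie algebroids \cite{BCO,BC}, and by a Van Est
theorem for the Weil algebra \cite{AC}.

We keep Crainic's $2$-form and dispense with the integration theorem. The idea
is as follows. The condition that $K$ project to $N$ under $t$ prescribes the
contractions of $\omega(K\cdot,\cdot)$ with the vectors tangent to the
$s$-fibres. When $\pi$ and $N$ are compatible, the Poincar\'e lemma gives local
closed $2$-forms with these contractions. Two of them differ by a form pulled
back from $M$, so they can be continued along the $s$-fibres, and simple
connectivity produces a global one. Uniqueness, multiplicativity and the torsion
equation then all follow from one observation: a closed form that is killed by
the vertical vectors of a submersion with connected fibres, and that vanishes on
a section, is zero.

No auxiliary Lie algebroid, path space or double complex appears, and $K$ is
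linear and compatible with $\omega$ by construction. Besides the basic
properties of symplectic groupoids, we quote only Lie's first two theorems. They
serve to single out the groupoid $(\gm,\omega)$ and play no part in the
construction of $K$.

Several ingredients are borrowed. Lemma~\ref{lem:sympl} and the identity
\eqref{eq:omega3} are in \cite[\S2.2]{Cr}, and we include their short proofs.
Describing multiplicative forms by their contractions with invariant vector
fields is standard \cite{BCWZ,BD}. Near the units, our local solutions are
essentially given by the integral formula of Cabrera, M\u{a}rcu\c{t} and Salazar
\cite{CMS}. The use of simply connected fibres in Proposition~\ref{prop:ext} is
an elementary instance of the mechanism behind Van Est theorems \cite{CrVE,AC}
and behind the extension of closed forms on fibre bundles \cite{GLSW}.

One point of the statement needs care. The definition recalled above is the one
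in the introduction of \cite{SX}. Definition~3.3 of that paper asks in addition
that $i_N\phi$ be closed. We treat this version in Section~\ref{sec:closed}. The
existence and uniqueness of the integration remain true as stated. The assertion
about the base becomes false, unless the closedness of $i_N\phi$ is also written
into the definition of the groupoid.

\paragraph{Notations}
We set $\beta(\pi^\sharp\alpha)=\pi(\alpha,\beta)$, $\omega_\flat X=i_X\omega$
and $i_{X\wedge Y}\phi=\phi(X,Y,\cdot)$, and write $N^T$ for the transpose of
$N$. The Poisson bivector field $\tpi$ of a symplectic form $\omega$ is defined
by $\tpi^\sharp=\omega_\flat^{-1}$. A Lie groupoid $\gm\toto M$ has source $s$,
target $t$, unit map $\eps$, and multiplication $m$ defined on
$\gm_2=\{(g,h)\mid s(g)=t(h)\}$. We do not assume that $\gm$ is Hausdorff. From
now on ``simply connected'' includes ``connected''. Inversion exchanges
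$s$-fibres and $t$-fibres, so connectivity assumptions may be placed on either.

\section{Preliminaries}

For a skew-symmetric bundle map $B:T^*M\to TM$, put
\begin{equation}\label{eq:bracket}
[\alpha,\beta]_B=\Lie_{B\alpha}\beta-\Lie_{B\beta}\alpha-d\big(\beta(B\alpha)\big)
=\Lie_{B\alpha}\beta-i_{B\beta}d\alpha .
\end{equation}
On a Poisson manifold $(M,\pi)$ we abbreviate $[\cdot,\cdot]_{\pi^\sharp}$ to
$[\cdot,\cdot]$. It is the bracket of the cotangent Lie algebroid $(T^*M)_\pi$.

\begin{defn}[\cite{W,CDW}]
A symplectic groupoid is a Lie groupoid $\gm\toto M$ with a symplectic form
$\omega$ such that the graph $\Lambda=\{(g,h,gh)\}$ is Lagrangian in
$\big(\gm^3,\omega\oplus\omega\oplus(-\omega)\big)$.
\end{defn}

\begin{fact}[\cite{CDW}]\label{fact:sg}
On a symplectic groupoid, $\eps^*\omega=0$, and $M$ has a unique Poisson
structure $\pi$ for which $t$ is a Poisson map. For $\alpha\in\Omega^1(M)$, the
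vector field $\rv\alpha$ defined by
\begin{equation}\label{eq:rv}
i_{\rv\alpha}\,\omega=t^*\alpha
\end{equation}
is tangent to the $s$-fibres and right invariant. The map
$\alpha\mapsto\rv\alpha$ identifies $(T^*M)_\pi$ with the Lie algebroid of
$\gm$, and hence the pullback bundle $t^*(T^*M)$ with $\ker s_*$.
\end{fact}

A Poisson manifold arising in this way is called \emph{integrable}.

\begin{fact}[Lie's first and second theorems, {\cite[Chapter 6]{MoMr}}]\label{fact:lie}
Every Lie groupoid over $M$ receives a morphism over $\id_M$ from an $s$-simply
connected Lie groupoid, inducing an isomorphism of Lie algebroids. Every
isomorphism between the Lie algebroids of two $s$-simply connected Lie groupoids
is induced by a unique isomorphism of the groupoids.
\end{fact}

\begin{defn}
A $(1,1)$-tensor $K$ on $\gm$ is multiplicative if it is an endomorphism of the
tangent groupoid $T\gm\toto TM$, or equivalently if $K\times K\times K$
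preserves $T\Lambda$. It then \emph{covers} a $(1,1)$-tensor $N$ on $M$, in the
sense that $t_*K=Nt_*$, $s_*K=Ns_*$ and $K\eps_*=\eps_*N$.
\end{defn}

\section{Poisson quasi-Nijenhuis manifolds}

\begin{defn}[\cite{KSM,SX}]\label{def:pqn}
A $(1,1)$-tensor $N$ on a Poisson manifold $(M,\pi)$ is compatible with $\pi$ if
$N\pi^\sharp=\pi^\sharp N^T$ and the tensor
\[ C(\alpha,\beta)=[\alpha,\beta]_{N\pi^\sharp}
-[N^T\alpha,\beta]-[\alpha,N^T\beta]+N^T[\alpha,\beta] \]
vanishes. If moreover $\phi$ is a closed $3$-form satisfying
Eq.~\eqref{eq:qN}, then $(M,\pi,N,\phi)$ is a Poisson quasi-Nijenhuis manifold.
We drop ``quasi'' when $\phi=0$, and replace ``Poisson'' by ``symplectic'' when
$\pi$ comes from a symplectic form.
\end{defn}

Assume that $N\pi^\sharp=\pi^\sharp N^T$. When the first three terms of $C$ are
expanded by Eq.~\eqref{eq:bracket}, the expressions
$\Lie_{N\pi^\sharp\alpha}\beta$ and $i_{N\pi^\sharp\beta}d\alpha$ cancel, leaving
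\begin{equation}\label{eq:C}
C(\alpha,\beta)=N^T[\alpha,\beta]-\Lie_{\pi^\sharp\alpha}(N^T\beta)
+i_{\pi^\sharp\beta}\,d(N^T\alpha).
\end{equation}
The two lemmas below rest on the following identity of Cartan calculus, valid
for every $2$-form $\Omega$:
\begin{equation}\label{eq:cartan}
d\Omega(X,Y,\cdot)=\Lie_Xi_Y\Omega-i_Y\,d\,i_X\Omega-i_{[X,Y]}\Omega .
\end{equation}

\begin{lem}\label{lem:C}
Let $t:(P,\omega)\to(M,\pi)$ be a Poisson map from a symplectic manifold, and
define $\rv\alpha$ by Eq.~\eqref{eq:rv}. Assume that
$N\pi^\sharp=\pi^\sharp N^T$ and that $\Omega\in\Omega^2(P)$ satisfies
\begin{equation}\label{eq:lift}
i_{\rv\alpha}\,\Omega=t^*(N^T\alpha),\qquad\forall\alpha\in\Omega^1(M).
\end{equation}
Then $d\Omega(\rv\alpha,\rv\beta,\cdot)=-t^*C(\alpha,\beta)$.
\end{lem}

\begin{proof}
Since $t$ is Poisson, $\rv\alpha$ is $t$-related to $\pi^\sharp\alpha$. Take
$X=\rv\alpha$ and $Y=\rv\beta$ in Eq.~\eqref{eq:cartan}. Applied to $\omega$, it
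gives $[\rv\alpha,\rv\beta]=\rv{[\alpha,\beta]}$. Applied to $\Omega$, it then
gives the pullback of the right-hand side of Eq.~\eqref{eq:C}, with the opposite
sign.
\end{proof}

For a $(1,1)$-tensor $K$ on $(P,\omega)$, write $\omega_k(X,Y)=\omega(K^kX,Y)$.
If $\omega_1$ is skew-symmetric, then $\omega(KX,Y)=\omega(X,KY)$ and every
$\omega_k$ is a $2$-form.

\begin{lem}[\cite{Cr}]\label{lem:sympl}
The tensor $K$ is compatible with $\tpi$ if and only if $\omega_1$ is a closed
$2$-form. In that case
\begin{equation}\label{eq:torsion}
\omega\big(\Tor_K(X,Y),Z\big)=-d\omega_2(X,Y,Z).
\end{equation}
\end{lem}

\begin{proof}
Skew-symmetry of $\omega_1$ is equivalent to $K\tpi^\sharp=\tpi^\sharp K^T$.
When it holds, Lemma~\ref{lem:C} applies to $t=\id$, $N=K$ and
$\Omega=\omega_1$, which proves the first claim. Next, set $\xi_k=i_X\omega_k$
and $\eta_k=i_Y\omega_k$. By Eq.~\eqref{eq:cartan},
\begin{align*}
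d\omega(KX,KY,\cdot)&=\Lie_{KX}\eta_1-i_{KY}d\xi_1-i_{[KX,KY]}\omega,\\
d\omega_1(KX,Y,\cdot)&=\Lie_{KX}\eta_1-i_{Y}d\xi_2-i_{K[KX,Y]}\omega,\\
d\omega_1(X,KY,\cdot)&=\Lie_{X}\eta_2-i_{KY}d\xi_1-i_{K[X,KY]}\omega,\\
d\omega_2(X,Y,\cdot)&=\Lie_{X}\eta_2-i_{Y}d\xi_2-i_{K^2[X,Y]}\omega.
\end{align*}
Add the first and last lines and subtract the other two. The left side becomes
$d\omega_2(X,Y,\cdot)$ and the right side becomes $-i_{\Tor_K(X,Y)}\omega$.
\end{proof}

\section{Closed forms along a submersion}

In this section $p:P\to B$ is a submersion with a section $e$. The manifolds
need not be Hausdorff. A vector is \emph{vertical} if it lies in $\ker p_*$, and
a form $\eta$ is \emph{horizontal} if $i_X\eta=0$ for all vertical $X$. A
\emph{box} is an open subset of $P$ identified with $V\times D$, where
$V\subset B$ is open, $D$ is an open ball centred at $0$, and $p(x,y)=x$. Its
\emph{plaques} are the sets $\{x\}\times D$.

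\begin{lem}\label{lem:unique}
If the fibres of $p$ are connected, every closed horizontal form $\eta$ satisfies
$\eta=p^*e^*\eta$.
\end{lem}

\begin{proof}
At each $g\in P$ we have $\eta_g=p^*\beta_g$ for a unique
$\beta_g\in\wedge^\bullet T^*_{p(g)}B$. In a box, $\eta$ involves no $dy$, so
$d\eta=0$ forces its coefficients to be independent of $y$. Thus $\beta_g$ is
constant on plaques, and hence on fibres. At $g=e(x)$ it equals $(e^*\eta)_x$.
\end{proof}

\begin{prop}\label{prop:ext}
Assume that the fibres of $p$ are simply connected, and let
$\mu:\ker p_*\to T^*P$ be a bundle map. Suppose that near each point of $P$ there
is a $2$-form $\Omega_0$ with
\[ i_X\Omega_0=\mu(X)\quad\text{and}\quad d\Omega_0(X,Y,\cdot)=0
\qquad\text{for all vertical }X,Y. \]
Then there is a closed $2$-form $\Omega$ on $P$ such that $e^*\Omega=0$ and
$i_X\Omega=\mu(X)$ for all vertical $X$.
\end{prop}

\begin{proof}
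By a \emph{solution} we mean a closed $2$-form $\Omega$ on an open subset of $P$
with $i_X\Omega=\mu(X)$ for all vertical $X$.

\smallskip
\textsc{Local solutions.}
Take a box $U=V\times D$ carrying a form $\Omega_0$. Let
$r_\tau(x,y)=(x,\tau y)$ and $E=\sum_j y^j\partial_{y^j}$, and let
$H\eta=\int_0^1r_\tau^*(i_E\eta)\,d\tau/\tau$ be the homotopy operator of the
Poincar\'e lemma. Then
\[ \Omega_0=r_0^*\Omega_0+Hd\Omega_0+dH\Omega_0 . \]
The first term on the right is horizontal. So is the second, because
$i_Ed\Omega_0$ is horizontal and $r_\tau$ preserves vertical vectors. Hence
$\Omega_U:=dH\Omega_0$ is a solution on $U$.

\smallskip
\textsc{Continuation along a fibre.}
Apply Lemma~\ref{lem:unique} in smaller boxes. It shows that the germs of
solutions at $(x,y)\in U$ are exactly the germs of $\Omega_U+p^*\beta$, where
$\beta$ is a uniquely determined germ at $x$ of a closed $2$-form on $B$.
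Therefore the germs of solutions at the points of $p^{-1}(x)$, with the usual
\'etale topology, form a covering space of $p^{-1}(x)$. Its sheets over the
plaque $\{x\}\times D$ are indexed by the germs $\beta$. At $e(x)$, exactly one
germ of a solution pulls back to zero under $e$, namely the one with
$\beta=-e^*\Omega_U$. Since $p^{-1}(x)$ is simply connected, this germ extends to
a unique continuous section of the covering. Doing this for every $x$, we attach
a germ $\sigma(g)$ to each $g\in P$. By construction,
\begin{itemize}
\item[$(*)$] if $\sigma$ agrees with the germ of $\Omega_U+p^*\beta$ at one
point of a plaque of $U$, then it does so along the whole plaque.
\end{itemize}

\textsc{The germs fit together.}
Let $W$ be the open set of points near which $\sigma$ consists of the germs of a
single solution. Applying $(*)$ to a box around $e(x)$, with
$\beta=-e^*\Omega_U$, and to all plaques over a neighbourhood of $x$, we get
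$e(x)\in W$. If a point $(x,y)$ of a box $U$ lies in $W$, then near that point
$\sigma$ is given by some $\Omega_U+p^*\beta$, and $(*)$ shows in the same way
that $\{x\}\times D\subset W$. So $W$ meets each fibre in a non-empty open and
closed subset, and $W=P$. Thus $\sigma$ defines a solution $\Omega$ on $P$, and
$e^*\Omega=0$.
\end{proof}

\section{Lifting $(1,1)$-tensors}

Let $(\gm\toto M,\omega)$ be a symplectic groupoid, and $\pi$ the Poisson
structure on its base.

\begin{them}\label{thm:lift}
\begin{enumerate}
\item If a multiplicative $(1,1)$-tensor $K$ is compatible with $\tpi$, then the
tensor $N$ that it covers is compatible with $\pi$.
\item If $\gm$ is $t$-simply connected, then every $N$ compatible with $\pi$ is
covered by a unique multiplicative $K$ compatible with $\tpi$.
\end{enumerate}
\end{them}

\begin{proof}
Whenever $\omega_1=\omega(K\cdot,\cdot)$ is skew-symmetric, we have
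$\omega_1(\rv\alpha,Z)=\omega(\rv\alpha,KZ)=\alpha(t_*KZ)$. Hence
\begin{equation}\label{eq:proj}
t_*K=Nt_*\quad\Longleftrightarrow\quad
\Omega=\omega_1\text{ satisfies Eq.~\eqref{eq:lift}}.
\end{equation}

(i) By Lemma~\ref{lem:sympl} and \eqref{eq:proj}, $\omega_1$ is a closed
$2$-form satisfying Eq.~\eqref{eq:lift}. The function
$\omega_1(\rv\alpha,\rv\beta)=t^*\big(\alpha(N\pi^\sharp\beta)\big)$ is
skew-symmetric in $\alpha$ and $\beta$, so $N\pi^\sharp=\pi^\sharp N^T$.
Lemma~\ref{lem:C} now gives $C=0$.

\smallskip
(ii) \textsc{Uniqueness.}
For any such $K$, the form $\omega_1$ is closed and satisfies
Eq.~\eqref{eq:lift}. Also $\eps^*\omega_1=0$, since $K$ preserves $TM$ and
$\eps^*\omega=0$. By Lemma~\ref{lem:unique}, with $p=s$ and $e=\eps$, two forms
with these properties coincide.

\smallskip
\textsc{Existence.}
Define $\mu:\ker s_*\to T^*\gm$ by $\mu(\rv\alpha)=t^*(N^T\alpha)$. The
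expression $\mu(\rv\alpha)(\rv\beta)=t^*\big(\alpha(N\pi^\sharp\beta)\big)$ is
skew-symmetric. So locally there is a $2$-form $\Omega_0$ satisfying
Eq.~\eqref{eq:lift}: choose a complement to $\ker s_*$ and declare it isotropic.
By Lemma~\ref{lem:C}, $d\Omega_0(\rv\alpha,\rv\beta,\cdot)=0$.
Proposition~\ref{prop:ext} therefore yields a closed $2$-form $\Omega$ on $\gm$
satisfying Eq.~\eqref{eq:lift} and $\eps^*\Omega=0$. Define $K$ by
$\omega(K\cdot,\cdot)=\Omega$. It is compatible with $\tpi$ by
Lemma~\ref{lem:sympl}, and $t_*K=Nt_*$ by \eqref{eq:proj}.

\smallskip
\textsc{Multiplicativity.}
Consider the closed form $\eta=\pr_1^*\Omega+\pr_2^*\Omega-m^*\Omega$ on $\gm_2$.
The submersion $\pr_2:\gm_2\to\gm$ has connected fibres
$s^{-1}(t(h))\times\{h\}$. Its vertical vectors are the $(\rv\alpha,0)$, which
$m_*$ sends to $\rv\alpha$ by right invariance. Since $t\circ m=t\circ\pr_1$,
\[ i_{(\rv\alpha,0)}\,\eta=\pr_1^*t^*(N^T\alpha)-m^*t^*(N^T\alpha)=0 . \]
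The pullback of $\eta$ by the section $h\mapsto(\eps(t(h)),h)$ is
$t^*\eps^*\Omega+\Omega-\Omega=0$. Hence $\eta=0$ by Lemma~\ref{lem:unique}.
This says that $(K\times K\times K)(T\Lambda)$ is orthogonal to $T\Lambda$ for
$\omega\oplus\omega\oplus(-\omega)$. As $\Lambda$ is Lagrangian,
$K\times K\times K$ preserves $T\Lambda$. Thus $K$ is multiplicative, and it
covers $N$ because $t_*K=Nt_*$.
\end{proof}

\section{Symplectic quasi-Nijenhuis groupoids}

\begin{defn}[\cite{SX}]\label{def:sqg}
Let $(\gm\toto M,\omega)$ be a symplectic groupoid, $K$ a multiplicative
$(1,1)$-tensor and $\phi$ a closed $3$-form on $M$. These data form a symplectic
quasi-Nijenhuis groupoid if $(\gm,\omega,K,t^*\phi-s^*\phi)$ is a symplectic
quasi-Nijenhuis manifold. When $\phi=0$, they form a symplectic Nijenhuis
groupoid.
\end{defn}

The following statement is Theorem~B. Its case $\phi=0$ is Theorem~A.

\begin{them}\label{thm:main}
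\begin{enumerate}
\item If $(\gm\toto M,\omega,K,t^*\phi-s^*\phi)$ is a symplectic quasi-Nijenhuis
groupoid and $K$ covers $N$, then $(M,\pi,N,\phi)$ is a Poisson quasi-Nijenhuis
manifold.
\item Every integrable Poisson quasi-Nijenhuis manifold $(M,\pi,N,\phi)$ arises
in this way from a $t$-simply connected symplectic quasi-Nijenhuis groupoid,
which is unique up to isomorphism.
\end{enumerate}
\end{them}

In view of Theorem~\ref{thm:lift}, the main point left is to compare the two
torsion equations.

\begin{lem}\label{lem:torsion}
Let $K$ be multiplicative and compatible with $\tpi$, covering $N$. Let
$\phi\in\Omega^3(M)$ be closed, and put $\Phi=t^*\phi-s^*\phi$. If
$(\tpi,K,\Phi)$ satisfies Eq.~\eqref{eq:qN}, so does $(\pi,N,\phi)$. The converse
holds if $\gm$ is $t$-connected.
\end{lem}

\begin{proof}
The $3$-form $\Theta=\Phi+d\omega_2$ is closed. By Eq.~\eqref{eq:torsion},
\[ \Theta(X,Y,Z)=\Phi(X,Y,Z)-\omega\big(\Tor_K(X,Y),Z\big), \]
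so Eq.~\eqref{eq:qN} holds on $\gm$ if and only if $\Theta=0$. Write $u=t_*X$
and $v=t_*Y$. From $t_*K=Nt_*$ we get $t_*\Tor_K(X,Y)=\Tor_N(u,v)$, by
evaluating on $t$-projectable local vector fields. Since $s_*\rv\alpha=0$ and
$t_*\rv\alpha=\pi^\sharp\alpha$, it follows that
\[ \Theta(X,Y,\rv\alpha)=\phi(u,v,\pi^\sharp\alpha)+\alpha\big(\Tor_N(u,v)\big)
=\alpha\big(\Tor_N(u,v)-\pi^\sharp(i_{u\wedge v}\phi)\big). \]
Thus Eq.~\eqref{eq:qN} holds on $M$ if and only if $\Theta$ is horizontal for
$s$. Finally $\eps^*\Theta=0$, because $\eps^*\Phi=\phi-\phi=0$ and because
$\eps^*\omega_2=0$, as $K$ preserves $TM$. If the $s$-fibres are connected,
Lemma~\ref{lem:unique} shows that $\Theta$ is horizontal only if it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Combine Theorem~\ref{thm:lift}(i) with Lemma~\ref{lem:torsion}.

(ii) Let $(\gm,\omega)$ be a $t$-simply connected symplectic groupoid of
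$(M,\pi)$. By Theorem~\ref{thm:lift}(ii), exactly one multiplicative $K$
compatible with $\tpi$ covers $N$. By Lemma~\ref{lem:torsion},
$(\gm,\omega,K,t^*\phi-s^*\phi)$ is a symplectic quasi-Nijenhuis groupoid.

It remains to recall why $(\gm,\omega)$ exists and is unique. For existence,
start from any symplectic groupoid of $(M,\pi)$ and pull its form back by the
first morphism of Fact~\ref{fact:lie}, which is a local diffeomorphism. If
$(\gm',\omega')$ is a second $t$-simply connected one, Facts~\ref{fact:sg}
and~\ref{fact:lie} give an isomorphism $F:\gm\to\gm'$ over $\id_M$ matching the
vector fields $\rv\alpha$. Then $F^*\omega'-\omega$ is closed, horizontal for $s$
and annihilated by $\eps^*$. It vanishes by Lemma~\ref{lem:unique}.
\end{proof}

\section{The closedness of $i_N\phi$}\label{sec:closed}

Let $(i_N\phi)(X,Y,Z)=\phi(NX,Y,Z)+\phi(X,NY,Z)+\phi(X,Y,NZ)$. In
\cite[Definition 3.3]{SX}, Poisson quasi-Nijenhuis manifolds are also required to
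satisfy
\begin{equation}\label{eq:extra}
d(i_N\phi)=0 .
\end{equation}
This has no effect on Theorem~A.

On a symplectic quasi-Nijenhuis manifold $(P,\omega,K,\Phi)$, the condition is
automatic. Indeed, the four displayed lines in the proof of
Lemma~\ref{lem:sympl} remain valid with each $\omega_k$ replaced by
$\omega_{k+1}$, where $\omega_0=\omega$. They give
\[ d\omega_3(X,Y,Z)-d\omega_2(KX,Y,Z)-d\omega_2(X,KY,Z)
=-\omega\big(\Tor_K(X,Y),KZ\big). \]
By Eq.~\eqref{eq:torsion}, this reads
\begin{equation}\label{eq:omega3}
d\omega_3=i_K\,d\omega_2 .
\end{equation}
Since $\Phi=-d\omega_2$, the form $i_K\Phi$ is exact.

So Definition~\ref{def:sqg} describes the same groupoids under both conventions,
and Theorem~\ref{thm:main}(ii) holds under both. The bijection of Theorem~B
restricts to one between the manifolds satisfying Eq.~\eqref{eq:extra} and the
groupoids whose $N$ and $\phi$ satisfy it. The next example shows that the
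restriction on the groupoids cannot be dropped, even if one is allowed to
change $\phi$.

\begin{ex}
Let $q:M=S^3\times S^3\to S^2\times S^2$ be the product of two Hopf fibrations.
For $j=1,2$, let $R_j$ generate the $j$-th circle action, and let $\theta_j$ be
the standard connection form of the $j$-th factor. Then
$F_j=d\theta_j=q^*f_j$, where $f_j$ is an area form on the $j$-th sphere. Put
\[ \pi=R_1\wedge R_2,\qquad
\phi=d(\theta_1\wedge\theta_2)=F_1\wedge\theta_2-\theta_1\wedge F_2 . \]
Let $N$ be $0$ on $R_1$ and $R_2$, $+1$ on the horizontal planes of the first
factor, and $-1$ on those of the second. It projects under $q$ to
$N_0=\id\oplus(-\id)$.

We have $N\pi^\sharp=0=\pi^\sharp N^T$. The forms $\theta_1$, $\theta_2$ and the
$1$-forms pulled back by $q$ span $T^*M$, and every term of Eq.~\eqref{eq:C}
vanishes on them. So $N$ is compatible with $\pi$. If $X$ and $Y$ are horizontal
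vector fields on the $j$-th factor, then
$\Tor_N(X,Y)=\theta_j([X,Y])R_j=-F_j(X,Y)R_j$. The other components of $\Tor_N$
vanish, as one sees on invariant vector fields of the factors. Hence
\[ \Tor_N(X,Y)=-F_1(X,Y)R_1-F_2(X,Y)R_2=\pi^\sharp(i_{X\wedge Y}\phi),
\qquad\forall X,Y\in\mathfrak X(M). \]
The symplectic leaves are tori, and a Poisson manifold whose leaves have trivial
second homotopy groups is integrable \cite{CF}. By Theorem~\ref{thm:main}(ii),
$(M,\pi,N,\phi)$ is the base of a symplectic quasi-Nijenhuis groupoid.

However, $i_N\phi=2F_1\wedge\theta_2+2\theta_1\wedge F_2$, so
$d(i_N\phi)=4F_1\wedge F_2\neq0$. Let $\phi'$ be any other closed $3$-form
satisfying Eq.~\eqref{eq:qN}. Then $\phi'-\phi$ is closed and killed by $R_1$
and $R_2$, so it equals $q^*\psi$ for some $\psi\in\Omega^3(S^2\times S^2)$.
Therefore
\[ d(i_N\phi')=q^*\big(4f_1\wedge f_2+d(i_{N_0}\psi)\big). \]
The form in parentheses has non-zero integral over $S^2\times S^2$, so $\phi'$
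violates Eq.~\eqref{eq:extra} as well. Thus \cite[Theorem 6.2(i)]{SX} is true
with the definition given in the introduction of that paper, but not with its
Definition~3.3.
\end{ex}

\end{document}
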